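# A single barrier for the −3/2 law of rarity times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Ferrière, Guionnet and Kurkova says that a neutral Ricker-type population is null recurrent and that its time of rarity obeys a power law with exponent −3/2. We derive the whole theorem from one explicit test function, using Taylor's formula, the Markov property and Lévy's zero–one law. The proof removes the losses in the exponents. It also establishes the pointwise estimate, which does not follow from the original argument.

## 1. The theorem

Consider the Markov chain on $(0,\infty)$ given by
$$X_{n+1}=F(X_n)e^{Y_n},\qquad F(x)=xf(x).$$
Here $f$ is positive and continuous on $[0,\infty)$, and $f(x)\sim e^{r-ax}$ as $x\to\infty$, with $a>0$. Thus $F^*=\sup F$ is finite and $F(x)\to0$ as $x\to\infty$. The $Y_n$ are independent copies of a centred variable $Y\not\equiv0$. The population is *neutral* if, for some $\delta\in(0,1]$,
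$$f(x)=1+o(|\ln x|^{-1-\delta})\quad(x\to0),\qquad E|Y|^{2+\delta}<\infty .$$

Put
$$T_\epsilon=\inf\{n\ge1:X_n\ge\epsilon\},\qquad R_U=\inf\{n\ge0:X_n\in U\}.$$
The letter $A$ always denotes a compact interval of positive length in $(0,\infty)$. The chain is *irreducible* if $P_x(R_A<\infty)>0$ for all $x$ and $A$.

For a neutral population, Theorem 5.1 of [FGK] makes four assertions. In them $\eta>0$ is arbitrary, and $x<\epsilon$ in the last three.

- **(F1)** $P_x(R_A<\infty)=1$ and $E_xR_A=\infty$ for all $A$ and $x\notin A$.
- **(F2)** $E_xT_\epsilon^p=O(|\ln x|^{2p+\eta})$ for $0<p<1/2$ and small $\epsilon$.
- **(F3)** $E_xT_\epsilon^p=\infty$ for $p>1/2$.
- **(F4)** $cn^{-3/2-\eta}\le P_x(T_\epsilon=n)\le Cn^{-3/2+\eta}$ for small $\epsilon$ and all $n\ge1$, with constants depending on $x,\epsilon,\eta$.

### Previous work

The proof in [FGK] obtains (F2) and (F3) from the passage-time theory of Aspandiiarov, Iasnogorodski and Menshikov [AIM], which extends work of Lamperti [L]. It then calls (F4) a direct consequence. That step is not valid: a variable with $P(T=4^j)=2^{-j}$, $j\ge1$, has the same moment threshold and violates both bounds in (F4).

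For chains with asymptotically zero drift, later work gives bounds [HMW] and exact asymptotics [DKW] for the tail $P(T>n)$, the latter by a change of measure. Tail estimates do not control $P(T=n)$ either. Local results are known for sums of independent variables [E, GX]. Alexander [A] obtained them for chains with steps $\pm1$, by coupling with a Bessel process. The present chain has state-dependent drift and arbitrary noise, and I know of no earlier proof of (F4) for it.

### Result

**Theorem 1.** *For a neutral population there is $\epsilon_0\in(0,1)$ such that (a)–(c) hold whenever $x<\epsilon\le\epsilon_0$. The constants $C$, $C_p$ and $k$ may depend on $\epsilon$ but not on $x$.*

**(a)** *$T_\epsilon<\infty$ almost surely, and $P_x(T_\epsilon=n)\le C|\ln x|\,n^{-3/2}$ for all $n\ge1$.*

**(b)** *If $Y$ is unbounded above, then $\inf_{n\ge1}n^{3/2}P_x(T_\epsilon=n)>0$. For any $Y$, there is $k$ such that*
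$$\liminf_{n\to\infty} n^{3/2}P_x(n<T_\epsilon\le n+k)>0.$$

**(c)** *$E_xT_\epsilon^p\le C_p|\ln x|^{2p}$ for $0<p<1/2$, and $E_xT_\epsilon^{1/2}=\infty$. The latter also holds for $\epsilon>\epsilon_0$ and $x<\epsilon$, provided the chain can enter $(0,\epsilon_0)$ before $T_\epsilon$.*

**(d)** *Some compact interval is almost surely visited infinitely often from every starting point. If the chain is irreducible, so is every $A$. For every $A$, we have $E_xR_A^{1/2}=\infty$ for all small $x$, and for all $x\notin A$ if $Y$ is unbounded.*

Assertion (F1) implies irreducibility, which is therefore a tacit hypothesis of [FGK]. Irreducibility forces $Y$ to be unbounded above, since $X_{n+1}\le F^*e^{Y_n}$. Under this hypothesis, Theorem 1 gives (F1), and it gives (F2) and (F4) **with $\eta=0$**. It also gives (F3), **including $p=1/2$**, in every case in which (F3) is true. Section 4 shows that the provisos cannot be dropped and that they all hold for Gaussian noise.

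The simplification is that one inequality, Lemma 2, replaces both the finiteness and the divergence criteria of [AIM] and yields the local bounds as well. No passage-time theorem, central or local limit theorem, coupling or change of measure is used.

The idea of bending a self-similar solution into discrete sub- and supersolutions appears in Armstrong and Zeitouni [AZ], for martingales with bounded steps in the whole space. Power corrections such as $z\pm z^{1-\gamma}$ are standard in Lamperti's problem; see [MPW]. The point here is that one explicit correction absorbs the boundary, the drift and the large jumps together.

## 2. The barrier

Let $\sigma^2=EY^2$ and $Z_n=-\sigma^{-1}\ln X_n$. A subscript $z$ on $P$ or $E$ means $Z_0=z$. The jump of $Z$ from $z$ is distributed as
$$\xi_z=-\sigma^{-1}\big(Y+\ln f(e^{-\sigma z})\big).$$
By neutrality, uniformly for $z\ge2$,
$$E\xi_z=O(z^{-1-\delta}),\qquad E\xi_z^2=1+O(z^{-\delta}),\qquad E|\xi_z|^{2+\delta}=O(1).\tag{1}$$
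Since $Y$ takes both signs, there is $q>0$ such that, for all large $z$,
$$P(\xi_z>q)\ge q,\qquad P(\xi_z<-q)\ge q.\tag{2}$$

Put $\gamma=\delta/3$, write $s=z/\sqrt t$, and let
$$G(s)=se^{-s^2/2},\qquad W(s)=\frac{s^{1-\gamma}}{(1+s)^{3+\gamma}}.$$
For $t\ge1$ and $z\ge1$ define
$$g=t^{-1}G(s),\qquad h=t^{-1-\gamma/2}W(s),\qquad w=h-Kt^{-\gamma/2}g,$$
and set all three to $0$ for $z<1$.

Up to a constant, $g$ is the Brownian first-passage density. The function $h$ is concave in $z$ for small $s$ and increasing in $t$ for large $s$. The term containing $K$ takes care of intermediate $s$.

For a function $v(t,z)$, write
$$Dv(t,z)=v(t+1,z)-Ev(t,z+\xi_z).$$

**Lemma 2.** *There are $K>0$ and $L_0\ge2$ such that $Dw\ge|Dg|$ for all $t,z\ge L_0$.*

*Proof.* Let $H=\partial_t-\frac12\partial_z^2$ and $\rho=(t^{-1}+z^{-2})h$.

*Step 1: $Hg=0$, and $Hw\ge c\rho$ for suitable $K$ and $c>0$.* Differentiation gives $Hg=0$ and
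$$\frac{2Hw}{\rho}=\frac{-W''-sW'-(2+\gamma)W}{(1+s^{-2})W}+K\,\frac{\gamma G}{(1+s^{-2})W}.$$
The first fraction tends to $\gamma(1-\gamma)$ as $s\to0$ and to $\gamma$ as $s\to\infty$. It therefore exceeds a positive constant outside a compact subset of $(0,\infty)$. Both fractions are continuous and the second is positive. So a large $K$, fixed from now on, makes the sum exceed a positive constant everywhere.

*Step 2: $Dv=Hv+o(\rho)$ for $v\in\{g,w\}$, as $\min(t,z)\to\infty$.* For each $j$, the ratio $s^jW^{(j)}/W$ is bounded and $s^jG^{(j)}/G$ is a polynomial. Put $m=t^{-1}\min(s,1)$. For $t,z\ge1$ we have $h\le\min(t^{-1},t^{-3/2}z^{1-\gamma})\le m$. Hence
$$|z^j\partial_z^jv|\le Cm\quad(0\le j\le3),\qquad |\partial_t^2v|\le Ct^{-3}W(s)\le Ct^{-3/2}h.\tag{3}$$

For $z\ge2$ and every real $y$, it follows that
$$\big|v(t,z+y)-v-y\,\partial_zv-\tfrac12y^2\partial_z^2v\big|\le Cm\,|y/z|^{2+\delta},\tag{4}$$
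where functions without arguments are evaluated at $(t,z)$. For $|y|\le z/2$, this is Taylor's formula with remainder $O(m|y/z|^3)$. For $|y|>z/2$, each of the four terms is $O(m|y/z|^2)$, by (3) and the bound $|v(t,z+y)|\le Cm\,(1+|y|/z)$.

Take $y=\xi_z$ in (4), take expectations and use (1). Expand also in $t$, using (3) and the fact that $h$ changes by a bounded factor between times $t$ and $t+1$. This gives
$$|Dv-Hv|\le C\big(mz^{-2-\delta}+t^{-3/2}h\big).$$
If $s\le1$, then $\rho\ge hz^{-2}\ge cmz^{-2-\gamma}$. If $s\ge1$, then $\rho\ge h/t\ge cmz^{-2-2\gamma}$. Since $\delta=3\gamma$, in both cases
$$|Dv-Hv|\le C(z^{-\gamma}+t^{-1/2})\rho .$$
Together with Step 1, this proves the lemma. ∎

## 3. Proof of Theorem 1

Enlarge $L_0$ so that (2) holds for $z\ge L_0$, and put $\epsilon_0=e^{-\sigma L_0}$. Fix $\epsilon=e^{-\sigma L}$ with $L\ge L_0$. Then $\tau=T_\epsilon$ is the first time that $Z_n\le L$. Constants may now depend on $L$.

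### Comparison

For $z\ge1$,
$$g/h=z^\gamma(1+s)^{3+\gamma}e^{-s^2/2}.\tag{5}$$
We can therefore choose $\Lambda\ge1$ such that $2g\le\Lambda h$ whenever $z\le L$. Then choose $t_0\ge L_0$ with $\Lambda Kt_0^{-\gamma/2}\le1$. For $t\ge t_0$, the bounded functions $v^\pm=g\pm\Lambda w$ satisfy
$$\Lambda h\le v^+\le g+\Lambda h,\qquad g-\Lambda h\le v^-\le2g-\Lambda h.\tag{6}$$
Thus $v^-\le0\le v^+$ for $z\le L$. For $z>L$, Lemma 2 gives $Dv^-\le0\le Dv^+$.

Let $Q\varphi(z)=E_z[\varphi(Z_1);\,Z_1>L]$. The last two facts show that, on $(L,\infty)$,
$$Qv^+(t,\cdot)\le v^+(t+1,\cdot),\qquad Qv^-(t,\cdot)\ge v^-(t+1,\cdot).$$
Since $Q$ preserves order, iteration gives
$$Q^nv^+(t_0,\cdot)\le v^+(t_0+n,\cdot),\qquad Q^nv^-(t_0,\cdot)\ge v^-(t_0+n,\cdot).\tag{7}$$

### The upper bound in (a)

Let $\pi(z)=P_z(\tau=1)$ for $z>L$. By (1) and Markov's inequality, $\pi(z)\le Cz^{-2-\delta}$. Since $h(t_0,z)\ge cz^{-2-2\gamma}$, we get $\pi\le Cv^+(t_0,\cdot)$. By (7) and (6),
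$$P_z(\tau=n+1)=Q^n\pi(z)\le Cv^+(t_0+n,z)\le C'z\,(n+1)^{-3/2}.\tag{8}$$

### The lower bound (b)

Fix $z_1>L$ with $\Lambda z_1^{-\gamma}\le1/2$. By (5) and (6), there is $B\ge z_1$ such that $v^-(t_0,\cdot)\le2\cdot\mathbf 1_{(L,B]}$. For $z\ge z_1$ and $n\ge z^2$, (7) and (6) give
$$2P_z(\tau>n,\ Z_n\le B)\ge v^-(t_0+n,z)\ge\frac{z\,(e^{-1/2}-\Lambda z^{-\gamma})}{(t_0+n)^{3/2}}\ge czn^{-3/2}.$$

By (2), there is $k$ with
$$\inf_{L<z\le B}P_z(\tau\le k)>0.\tag{9}$$
If $Y$ is unbounded above, we can take $k=1$. By the Markov property, the events $\Omega_n=\{Z_n\le B,\ n<\tau\le n+k\}$ satisfy
$$P_z(\Omega_n)\ge czn^{-3/2}\qquad(z\ge z_1,\ n\ge z^2).\tag{10}$$

From any $z>L$, by (2), the chain has positive probability of being above $z_1$ at time $\lceil z_1/q\rceil$ without having exited. The Markov property at that time and Fatou's lemma give
$$\liminf_{n\to\infty}n^{3/2}P_z(\Omega_n)>0\qquad(z>L).\tag{11}$$
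If $Y$ is unbounded above, then also $P_z(\tau=n)>0$ for every $n\ge1$: the chain can move up $n-1$ times and then exit. This proves (b).

### Finiteness in (a), and recurrence in (d)

We use a standard consequence of Lévy's zero–one law:

> $(*)$ If $\inf_{x\in S}P_x(R_U<\infty)>0$, then almost every path that visits $S$ infinitely often also visits $U$ infinitely often.

A path lies in at most $k$ of the events $\Omega_n$. Sum (10) over $n\ge z^2$ when $z\ge z_1$, and use (9) when $L<z<z_1$. This gives
$$\inf_{z>L}P_z\big(\tau<\infty\text{ and }Z\text{ visits }(L,B]\big)>0.\tag{12}$$
Applying $(*)$ with $S=(0,\infty)$ and $U=[\epsilon,\infty)$ shows that $T_\epsilon<\infty$ almost surely. This completes (a).

Let $J=[e^{-\sigma B},\max(\epsilon,F^*)]$. From any starting point, $X_1\le F^*$ with probability at least $P(Y\le0)>0$. In that case $X_1\in J$ or $X_1<\epsilon$. By (12), $\inf_xP_x(R_J<\infty)>0$. By $(*)$, the chain visits $J$ infinitely often.

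Now suppose the chain is irreducible, and let $U$ be the interior of $A$. For fixed noise, each $X_n$ is continuous in $X_0$. By Fatou's lemma, the positive function $x\mapsto P_x(R_U<\infty)$ is lower semicontinuous, so it is bounded away from $0$ on $J$. By $(*)$ with $S=J$, the chain visits $A$ infinitely often.

### Moments in (c) and (d)

Since $\tau<\infty$, summing (8) gives $P_z(\tau>u)\le\min(1,Czu^{-1/2})$. Integrating against $pu^{p-1}\,du$ gives $E_z\tau^p\le C_pz^{2p}$ for $0<p<1/2$. By (11),
$$k\,E_z\tau^{1/2}\ge\sum_n n^{1/2}P_z(\Omega_n)=\infty .$$
For a threshold larger than $\epsilon_0$, apply this result for $\epsilon_0$ at the first entrance into $(0,\epsilon_0)$. This proves (c).

Finally, take $\epsilon\le\min(\epsilon_0,\min A)$. From $x<\epsilon$ we have $R_A\ge T_\epsilon$, so $E_xR_A^{1/2}=\infty$. If $Y$ is unbounded, the chain can reach $(0,\epsilon)$ from any $x\notin A$ without meeting $A$. One step suffices if $Y$ is unbounded below. Two steps, through a very large value, suffice if $Y$ is unbounded above. This proves (d). ∎

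## 4. Remarks on the provisos

**Irreducibility.** It holds whenever the support of $Y$ contains a half-line $[y_0,\infty)$. Indeed, the chain can first jump so high that $F(X_1)$ is tiny, and then land in any given $A$. This covers Gaussian and centred log-normal noise, the two examples in [FGK].

**Large thresholds.** Assertion (F3) can fail for large $\epsilon$. If $Y\ge-1$ and $F(1)\ge2e$, then $T_2=1$ from $x=1$.

For an irreducible chain, the proviso in (c) is necessary. If it fails, the chain stays in $[\epsilon_0,\epsilon)$ until $T_\epsilon$. At each step it then exits upwards with probability bounded below, so $T_\epsilon$ has all moments.

The proviso holds automatically if $Y$ is unbounded below. It also holds if $f\le1$, as in the Ricker model $f(x)=e^{-ax}$.

**Noise bounded above.** Here $P_x(T_\epsilon=1)=0$ for small $x$, so (F4) is false as printed. If $Y=\pm1$ and $f=1$ near $0$, then $T_\epsilon$ has a fixed parity. The window in (b) is therefore needed even for large $n$.

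The window can be removed for large $n$ if the support of $Y$ contains two positive points. To see this, choose $u,-b,-b'$ in the support of $-Y/\sigma$ with $u>0$ and $0<b<b'$, and fix $0<\kappa<\frac13\min(u,b,b'-b)$. If $L_0$ is large enough, each of these jumps can be made to within $\kappa$, with probability bounded below on $z>L$. Put
$$I_j=\big(L+(j-1)(b+\kappa),\ L+j(b'-\kappa)\big).$$
From $I_1$ the jump $-b'$ exits. From any point of $I_{j+1}$, one of the two downward jumps lands in $I_j$, because $|I_j|>b'-b+2\kappa$.

Choose $N$ with $|I_N|>2(u+b)$. By always jumping by $u$ or $-b$ towards the midpoint of $I_N$, the chain can be in $I_N$ at a time $k_0$ common to all starting points in $(L,B]$, without having exited. Hence $\inf_{L<z\le B}P_z(\tau=k_0+N)>0$. With (11), this gives $\liminf_n n^{3/2}P_z(\tau=n)>0$.

## Appendix. The non-neutral cases

The rest of the classification in [FGK, Theorems 3.1 and 4.1] also has a short proof, which needs only a first moment of $Y$. It is not used above.

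Assume that the chain is irreducible and that $\lambda=f(0)\ne1$. Take $\epsilon$ so small that $0<\mu\le|\ln f|\le\mu'$ on $[0,\epsilon]$, and put $S_n=Y_0+\dots+Y_{n-1}$. For $\theta>0$, each of the events $\{S_n\le\theta n\ \forall n\}$ and $\{S_n\ge-\theta n\ \forall n\}$ has positive probability. This follows from the strong law, after prefixing finitely many steps of the appropriate sign.

**Transience for $\lambda<1$.** On $\{S_n\le\mu n\ \forall n\}$, a chain started at $x<\epsilon$ never exceeds $x$. So $P_x(T_\epsilon=\infty)>0$. As at the end of Section 3, $P_x(R_A=\infty)>0$ for every $x\notin A$.

**Rarity times for $\lambda>1$.** For $x<\epsilon$ and $n\le T_\epsilon$,
$$S_n+\mu n\le\ln(X_n/x)\le S_n+\mu'n .$$
The mean passage time over level $u$ of a random walk with drift $\mu>0$ is finite and asymptotic to $u/\mu$ [G, Chapter 3]. Hence $E_xT_\epsilon$ is finite and of exact order $|\ln x|$ as $x\to0$. Markov's inequality gives, for $\alpha>0$,
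$$P_x(T_\epsilon>n)\le(\epsilon/x)^\alpha\big(e^{-\alpha\mu}Ee^{-\alpha Y}\big)^n .$$
If some negative exponential moment of $Y$ is finite, the bracket is less than $1$ for small $\alpha$.

**Recurrence for $\lambda>1$.** On $\{S_n\ge-\mu n/2\ \forall n\}$ we have $\ln(X_n/x)\ge\mu/2$ for $1\le n\le T_\epsilon$. So the mean number of visits of $\ln X$ before $T_\epsilon$ to a half-open interval of length $\mu/2$ is uniformly bounded. For large $M\ge F^*$ and all $x<\epsilon$, it follows that
$$P_x(X_{T_\epsilon}>M)\le C\sum_{j\ge0}P\big(Y>\ln(M/\epsilon)-\mu'+j\mu/2\big)\le\tfrac12 .$$
Recurrence follows as in Section 3, with $J=[\epsilon,M]$.

**For $\lambda>1$, the recurrence is positive if and only if $Ee^Y<\infty$.** The function $V=\ln(F^*/F)\ge0$ satisfies
$$V(X_1)-V(x)=-Y_0-\ln f\big(F(x)e^{Y_0}\big).$$
Suppose $Ee^Y<\infty$. Since $|\ln f(y)|\le C(1+y)$, the mean of this increment is bounded. By dominated convergence it tends to $-\ln\lambda$ as $x\to0$ or $x\to\infty$. It is therefore at most $-c+C\mathbf 1_{J'}(x)$ for some compact $J'$. Summing up to $R_A$ gives
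$$cE_xR_A\le V(x)+C\,E_x\#\{n<R_A:X_n\in J'\}.$$
The increasing open sets $\{y:P_y(R_{\operatorname{int}A}\le j)>1/j\}$ cover $J'$, so one of them contains it. Hence the right-hand side is finite.

Suppose instead that $Ee^Y=\infty$. The estimate for rarity times gives $E_yR_A\ge c\ln(1/y)-C$ for all $y>0$. Applying this at time $2$ gives, for $x\notin A$,
$$E_xR_A\ge E_x\big[-c\ln F(X_1)-C;\ X_1>\max A\big]=\infty,$$
because $-\ln F(y)\sim ay$ and $E_xX_1=\infty$.
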